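\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\rr}{\mathbf{r}}

\title{Bicycle tracks with hyperbolic monodromy --\\ a short proof of the length bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bor, Hern\'andez-Lamoneda and Tabachnikov proved that a closed convex curve
with hyperbolic bicycle monodromy is longer than $2\pi$. We give a one-page
proof that uses only calculus. Comparing the bicycle at the two ends of each
horizontal chord shows that, along a closed back track, the frame points in
every direction. We also reprove their sufficient condition for hyperbolicity,
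and extend the length bound to all smooth simple closed curves.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The bicycling equation and monodromy.}
A bicycle is a moving unit segment in the plane, the \emph{frame}, whose rear
end can only move along the line of the segment. Let $\G(t)=(X(t),Y(t))$ be the
track of the front end, parametrized by arc length. Write the back track as
$\g=\G+\rr$, where $\rr=(\cos\theta,\sin\theta)$. The constraint
$\g'\parallel\rr$ is the \emph{bicycling equation}
\begin{equation}\label{eq:bike}
\theta'=X'\sin\theta-Y'\cos\theta=\det(\G',\rr).
\end{equation}

If $\G$ is closed, of length $L$, its \emph{monodromy} is the circle map
$e^{i\theta(0)}\mapsto e^{i\theta(L)}$. Foote \cite{F} showed that this map is
a M\"obius transformation. It is \emph{hyperbolic} when it has exactly two
fixed points on the circle, that is, when $\G$ has exactly two closed back
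tracks.

\paragraph{Statement of results.}
Our purpose is to give a simple proof of the main theorem of Bor,
Hern\'andez-Lamoneda and Tabachnikov \cite[Theorem 3]{BHT}.

\begin{theorem}\label{thm:nec}
Let $\G$ be a closed convex $C^1$ curve of length $L$. If the monodromy of $\G$
is hyperbolic, then $L>2\pi$.
\end{theorem}

The curve is not assumed to be strictly convex. The other result of that paper,
\cite[Theorem 2]{BHT}, follows from the same elementary lemma that we use for
Theorem \ref{thm:nec}.

\begin{theorem}\label{thm:suf}
Let $\G$ be a closed immersed $C^2$ curve whose curvature satisfies
$|\kappa|\le1$ and $|\kappa|\not\equiv1$. Then its monodromy is hyperbolic.
\end{theorem}

A separate argument, not needed for the two theorems above, removes the
convexity assumption.

\begin{theorem}\label{thm:simple}
Let $\G$ be a simple closed $C^\infty$ curve, oriented counterclockwise. Then
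$\theta(L)=\theta(0)+2\pi$ along every closed back track. If the monodromy is
hyperbolic, then $L>2\pi$.
\end{theorem}

\paragraph{Earlier proofs.}
In \cite{BHT}, Theorem \ref{thm:nec} is proved by developing $\G$ into the
hyperbolic plane. The development is shown to be embedded by means of a smooth
Arm Lemma, obtained through polygonal approximation. The bound then comes from
the Gauss--Bonnet formula and the hyperbolic isoperimetric inequality. The
authors also point out \cite[\S6]{BHT} that $|\theta'|\le 1$ would give the
bound at once if the frame were known to make a full turn. They leave this as a
conjecture for strictly convex curves.

Li, Wei, Zhang and Zhou \cite{LWZZ} study the rotation number of the bicycling
equation as a function of the length of the bicycle, using $SU(1,1)$ dynamics
and Riccati equations. For star-shaped curves they prove that a single critical
length separates hyperbolic from elliptic monodromy, which settles the
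conjectures of \cite{BHT}. They also show that the critical length is at most
$L/2\pi$. This gives a second route to the length bound.

\paragraph{Sketch of the proof of Theorem \ref{thm:nec}.}
We keep the estimate $|\theta'|\le1$ and its equality case from
\cite[\S6]{BHT}; see also \cite[\S2]{F}. In place of the conjecture we prove a
weaker statement, which is enough: the frame omits no direction. If it omitted
one, we could assume that $\tan(\theta/2)$ is finite all along $\G$. The
function $q=e^{-X}\tan(\theta/2)$ then satisfies a first order equation in the
height $Y$, whose right hand side increases with $X$. So the values of $q$ on
the left and right sides of $\G$ cannot agree both at the bottom and at the
top, as they must if the back track is closed. The argument concerns one ride
of one bicycle. It needs no hyperbolic geometry, no rotation number theory, and
no variation of the curve or of the bicycle length.

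The function $q$ is the classical constant of integration of the tractrix
\cite[\S1]{F}. The monotonicity in $X$ reflects a principle known in contact
topology: if a connection on a circle bundle is a contact structure, its
holonomy around a disk moves all points of the unwrapped fiber in the same
direction. See \cite{Bo} for this statement, and \cite{ET,G} for background.
The curvature of the bicycle connection was computed in \cite[\S4]{F}.

\paragraph{Contents of this article.}
Section \ref{sec:prelim} contains a lemma on linear differential equations.
Together with Section \ref{sec:nec}, it makes up the whole proof of
Theorem~\ref{thm:nec}. Theorems \ref{thm:suf} and \ref{thm:simple} are proved
in Sections \ref{sec:suf} and \ref{sec:simple}.

\section{Preliminaries}\label{sec:prelim}

We use the following standard comparison lemma.

\begin{lemma}\label{lemma:ode}
Let $u,c,f$ be continuous on $[a,b]$, with $u'=cu+f$ on $(a,b)$. If
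$u(a)\ge0$, $f\ge0$ and $f\not\equiv0$, then $u(b)>0$.
\end{lemma}

\begin{proof}
Let $E(t)=\exp\bigl(-\int_a^tc\bigr)$. Then $(Eu)'=Ef$, so
$E(b)u(b)=u(a)+\int_a^bEf>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:nec}}\label{sec:nec}

The theorem rests on the next proposition, which is proved in
Subsection~\ref{sec:prop}.

\begin{prop}\label{prop:all}
Along a closed back track of a closed convex $C^1$ curve, the frame $\rr$
points in every direction.
\end{prop}

Since $\G'=\g'-\rr'$ and $\g'\perp\rr'$, we have
\begin{equation}\label{eq:pyth}
|\g'|^2+(\theta')^2=1.
\end{equation}
Suppose that $L\le2\pi$, and let $\g$ be a closed back track. By
Proposition \ref{prop:all}, the interval $\theta([0,L])$ has length at least
$2\pi$. Hence
\[
2\pi\le\int_0^L|\theta'|\,dt\le L\le2\pi .
\]
So $|\theta'|\equiv1$, and $\g'\equiv0$ by \eqref{eq:pyth}. Thus $\G$ is a unit
circle and $\g$ is its center. In particular, $\G$ has at most one closed back
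track, and its monodromy is not hyperbolic. \qed

\subsection{Proof of Proposition \ref{prop:all}}\label{sec:prop}

Suppose that the frame omits some direction. After rotating the plane, we may
assume that $\theta$ is never equal to $\pi$ modulo $2\pi$. Since the back
track is closed, $p=\tan(\theta/2)$ and $q=e^{-X}p$ are then well-defined $C^1$
functions on the closed curve $\G$. Equation \eqref{eq:bike} reads
$p'=X'p+\frac12(p^2-1)Y'$, and therefore
\begin{equation}\label{eq:q}
2q'=\bigl(e^{X}q^2-e^{-X}\bigr)\,Y'.
\end{equation}

Let $[a,b]$ be the range of $Y$. Being convex, $\G$ consists of a bottom and a
top, each a point or a horizontal segment, and of two arcs joining them, in the
interior of which $Y'\ne0$. These arcs are graphs $X=x_\pm(y)$, $a\le y\le b$,
with $x_-<x_+$ on $(a,b)$. Let $q_\pm(y)$ be the value of $q$ at the point
$(x_\pm(y),y)$, and put $u=q_+-q_-$. By \eqref{eq:q}, $q$ is constant on the
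bottom and constant on the top, so
\[
u(a)=u(b)=0.
\]
On $(a,b)$, equation \eqref{eq:q} gives
$2\,dq_\pm/dy=e^{x_\pm}q_\pm^2-e^{-x_\pm}$. Subtracting,
\[
2\,\frac{du}{dy}=e^{x_+}(q_++q_-)\,u
+\Bigl[\bigl(e^{x_+}-e^{x_-}\bigr)q_-^2+\bigl(e^{-x_-}-e^{-x_+}\bigr)\Bigr].
\]
The term in square brackets is positive because $x_-<x_+$. By
Lemma \ref{lemma:ode}, $u(b)>0$, a contradiction. \qed

\begin{rmrk}
The proof covers parabolic monodromy as well: a closed convex curve with at
least one closed back track has $L\ge2\pi$, with equality only for the unit
circle.
\end{rmrk}

\section{Proof of Theorem \ref{thm:suf}}\label{sec:suf}

For $|\kappa|<1$ the following argument appears in
\cite[Proposition 3.1]{LWZZ}. Lemma \ref{lemma:ode} allows $|\kappa|$ to reach
the value $1$.

Write $\G'=(\cos\varphi,\sin\varphi)$ and $\alpha=\theta-\varphi$. Then
\eqref{eq:bike} becomes
\begin{equation}\label{eq:alpha}
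\alpha'=\sin\alpha-\kappa .
\end{equation}
The increment $\Delta=\alpha(L)-\alpha(0)$ is a continuous $2\pi$-periodic
function of $\alpha(0)$. The back track is closed if and only if
$\Delta\in2\pi\mathbb Z$.

Take the solution with $\alpha(0)=\pm\pi/2$ and put $u=\pm\alpha-\pi/2$. Then
$u(0)=0$ and
\[
u'=\cos u\mp\kappa=\frac{\cos u-1}{u}\,u+(1\mp\kappa),
\]
where the quotient is extended by $0$ at $u=0$. By hypothesis, $1\mp\kappa$ is
nonnegative and not identically zero, so $u(L)>0$ by Lemma \ref{lemma:ode}.
This says that $\Delta(\pi/2)>0>\Delta(-\pi/2)$. Hence $\Delta$ has at least
two zeros modulo $2\pi$, and the monodromy has at least two fixed points. It is
not the identity, because $\Delta$ is continuous and not constant. Being a
M\"obius transformation, it is hyperbolic. \qed

\section{Proof of Theorem \ref{thm:simple}}\label{sec:simple}

Here we apply the holonomy principle mentioned in the Introduction twice, once
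inside $\G$ and once outside. We use the smooth Schoenflies theorem in the
following standard form: there is an orientation preserving diffeomorphism $g$
of $\R^2$, equal to the identity outside a compact set, that maps the unit
circle onto $\G$. Put
\[
\Phi(s,t)=g(s\cos t,\,s\sin t),\qquad s\ge0,\quad 0\le t\le2\pi .
\]
Then $\det(\Phi_s,\Phi_t)>0$ for $s>0$. Equation \eqref{eq:bike} holds in any
parametrization, so we may parametrize $\G$ by $\Phi(1,\cdot)$.

Let $\theta(1,t)$ describe a closed back track of $\G$. Extend it to a smooth
function $\theta(s,t)$ by riding first along the curve $\Phi(\cdot,0)$ and then
along each loop $\Phi(s,\cdot)$. In other words,
$\theta_t=\det(\Phi_t,\rr)$ everywhere, and the function
$w=\theta_s-\det(\Phi_s,\rr)$ vanishes at $t=0$. Differentiating,
\[
w_t=(\Phi_t\cdot\rr)\,\theta_s-(\Phi_s\cdot\rr)\,\theta_t
=(\Phi_t\cdot\rr)\,w+\det(\Phi_s,\Phi_t).
\]
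By Lemma \ref{lemma:ode}, $w(s,2\pi)>0$ for $s>0$.

The total turn $D(s)=\theta(s,2\pi)-\theta(s,0)$ satisfies
\[
D'(s)=\det\bigl(\Phi_s(s,0),\ \rr(s,2\pi)-\rr(s,0)\bigr)+w(s,2\pi).
\]
For each integer $k$, the first term on the right is $D-2\pi k$ times a
continuous function of $s$. So Lemma \ref{lemma:ode}, applied to $D-2\pi k$,
shows that
\begin{equation}\label{eq:cross}
D(s_0)\ge2\pi k\quad\Longrightarrow\quad D(s)>2\pi k\ \text{ for all } s>s_0 .
\end{equation}

The loop $\Phi(0,\cdot)$ is a point, so $D(0)=0$, and \eqref{eq:cross} gives
$D(1)>0$. For large $s$ the loop is a circle of radius $s$, on which
\eqref{eq:alpha} has the constant solutions $\arcsin(1/s)+2\pi n$,
$n\in\mathbb Z$. No solution can cross these, so $\alpha$ changes by less than
$2\pi$ along the loop, and $D(s)<4\pi$. Now \eqref{eq:cross} gives $D(1)<4\pi$.
The back track of $\G$ is closed, so $D(1)$ is a multiple of $2\pi$, and hence
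$D(1)=2\pi$.

In particular, the frame points in every direction. The argument following
Proposition \ref{prop:all} uses nothing else about $\G$, and gives $L>2\pi$
when the monodromy is hyperbolic. \qed

\end{document}
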